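# Two-way source coding with a helper, without the Markov chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two users observe X and Z and describe them to each other. A helper observes Y and broadcasts one rate-limited message to both. Permuter, Steinberg and Weissman found the rate–distortion region when Y–X–Z is a Markov chain. We remove this assumption entirely in two settings. We find the region for every finite-alphabet source under logarithmic loss, and in closed form for every nondegenerate Gaussian triple under squared error. For arbitrary distortion measures, we prove a theorem that contains theirs and has a strictly weaker hypothesis.

## 1. The problem and previous results

Let $(X_i,Y_i,Z_i)$, $i\le n$, be i.i.d. copies of $(X,Y,Z)$. The helper broadcasts $T=T(Y^n)$ at rate $R_0$. The users then exchange $K$ alternating messages, user Z first. Each message is a function of $T$, the sender's source and the earlier messages. Write $\Pi$ for this transcript, and $R_X,R_Z$ for the total rates sent by users X and Z.

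User Z reconstructs $X^n$ with expected per-letter distortion $D_X$, and user X reconstructs $Z^n$ with distortion $D_Z$. A nonnegative tuple $(R_0,R_X,R_Z,D_X,D_Z)$ is *achievable* if, for every $\varepsilon>0$, some code exceeds none of the five numbers by more than $\varepsilon$. Logarithms are natural unless stated otherwise.

Extending Kaspi [2], Permuter, Steinberg and Weissman [1] proved that if $Y-X-Z$ and $K=2$, the region is
$$R_0\ge I(U;Y|Z),\qquad R_Z\ge I(Z;W_1|U,X),\qquad R_X\ge I(X;W_2|U,W_1,Z), \tag{1}$$
over kernels $p(u|y)p(w_1|u,z)p(w_2|u,w_1,x)$ that meet the distortions. They treated more rounds and Gaussian sources under the same chain.

To my knowledge this is still the best exact result for the model. The related work is as follows.

- Rey Vega, Piantanida and Hero [3] give a general three-terminal inner bound, which recovers (1) under the same chain. Cascade and noisy-broadcast variants [4, 5] also assume degradedness.
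- When $R_X=R_Z=0$, the model is a Heegard–Berger problem [6]. With non-degraded side information, that problem is solved only in special cases, such as [7, 8, 9].
- With a single decoder, logarithmic loss was solved by Courtade and Weissman [10], and the Gaussian helper problem by Oohama [11].

## 2. New results

Put $S=(X,Z)$. For any $U$ with $U-Y-S$, define
$$c(U)=I(U;Y|S),\qquad \mu(U)=I(U;X|Z),\qquad \nu(U)=I(U;Z|X).$$
Then $I(U;Y|Z)=c(U)+\mu(U)$ and $I(U;Y|X)=c(U)+\nu(U)$.

### 2.1 Arbitrary finite sources under logarithmic loss

Here a reconstruction $\hat x$ is a probability distribution, and $d(x,\hat x)=-\log\hat x(x)$. Put
$$a=(H(X|Z)-D_X)^+,\qquad b=(H(Z|X)-D_Z)^+,$$
$$\alpha=(a-R_X)^+,\qquad \beta=(b-R_Z)^+. \tag{2}$$
Thus $a,b$ are the amounts of information the users need, and $\alpha,\beta$ are the shortfalls the helper must cover.

**Theorem 1.** *Let $(X,Y,Z)$ have any law on finite alphabets, and let $K\ge2$. A tuple is achievable under logarithmic loss if and only if there is a chain $V-U-Y-S$ with*
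$$\mu(U)\ge\alpha,\qquad \nu(U)\ge\beta,\qquad \mu(V)\le a,\qquad \nu(V)\le b,$$
$$R_0\ \ge\ c(U)+\alpha+\beta-\min\{\alpha,\beta,\mu(V),\nu(V)\}. \tag{3}$$
*One may take $|\mathcal V|\le|\mathcal Y|+5$ and $|\mathcal U|\le(|\mathcal Y|+5)(|\mathcal Y|+3)$.*

At zero distortion, $V=U$ is admissible and (3) becomes $R_0\ge c(U)+\max\{\alpha,\beta\}$.

**Example (in bits).** Let $Y$ be a fair bit. Let $X$ and $Z$ be copies of $Y$, erased independently with probabilities $1/3$ and $2/3$. If $r=I(U;Y)$, then $(c,\mu,\nu)=(2r/9,\,4r/9,\,r/9)$. Take $a=2/9$, $b=R_X=1/9$ and $R_Z=0$.

The constraints force $I(U;Y)=1$ and $I(V;Y)\le1/2$, so the least helper rate is $7/18$. The scheme behind (1) needs $12/18$. Deleting $V$ from (3) would give $6/18$, so the second auxiliary variable matters.

### 2.2 Arbitrary Gaussian sources

Let $(X,Y,Z)$ be centred Gaussian with positive definite covariance, and use squared error with $D_X,D_Z>0$. Put
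$$a=\tfrac12\log^+\frac{\operatorname{Var}(X|Z)}{D_X},\qquad b=\tfrac12\log^+\frac{\operatorname{Var}(Z|X)}{D_Z},$$
and define $\alpha,\beta$ by (2). Let
$$\xi=e^{2I(X;Y|Z)}-1,\qquad \zeta=e^{2I(Z;Y|X)}-1 .$$
The proof does not depend on who speaks first, so we may assume $\xi\ge\zeta$. We also assume $\xi>0$, since otherwise $Y$ is independent of $S$.

**Theorem 2.** *With the conventions $0/0=0$ and $r/0=\infty$ for $r>0$, set*
$$t=\max\Big\{\frac{e^{2\alpha}-1}{\xi},\ \frac{e^{2\beta}-1}{\zeta}\Big\},\qquad \theta=\tfrac12\log\Big(1+\frac{\zeta}{\xi}\,(e^{2a}-1)\Big).$$
*For every $K\ge2$, a tuple is achievable if and only if $t<1$ and*
$$R_0\ \ge\ \tfrac12\log\frac1{1-t}+\alpha+\beta-\min\{\alpha,\beta,\theta\}. \tag{4}$$

The chain $Y-X-Z$ is the case $\zeta=0$. There the theorem reduces to $R_Z\ge b$ and $R_X\ge a+\frac12\log\frac{1+\xi e^{-2R_0}}{1+\xi}$, which is the Gaussian region of [1].

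### 2.3 Arbitrary distortion measures

Let all alphabets be finite. The two distortion measures are finite-valued and may depend on both $x$ and $z$. In the manner of Berger and Yeung [12], fix functions $F=f(X)$ and $G=g(Z)$, possibly constant. User Z must also recover $F$, and user X must recover $G$, with vanishing symbol error rate. Put
$$A=(X,G),\qquad B=(Z,F).$$

Say that $B$ is *less noisy* than $X$ if $I(\Omega;B)\ge I(\Omega;X)$ whenever $\Omega-Y-S$. Here the channel $p(x,z|y)$ is fixed, and $(\Omega,Y)$ has any law that keeps $Y$ in its original support.

**Hypothesis (H).** There is a variable $C$, possibly constant, that is a function of each of $X$, $Y$ and $Z$ separately. Given each value of $C$, one of the following holds:

- (i) $Y-X-Z$;
- (ii) $Y-A-Z$, and $B$ is less noisy than $X$;
- (iii) $Y-B-X$, and $A$ is less noisy than $Z$;
- (iv) $Y-Z-X$.

Consider $U$ and $W=(W_1,\dots,W_K)$ generated by
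$$p(u|y)\prod_{k\text{ odd}}p(w_k|u,w^{k-1},B)\prod_{k\text{ even}}p(w_k|u,w^{k-1},A). \tag{5}$$
Let $\mathcal R_K$ be the set of tuples for which some such $(U,W)$, with functions $\hat X(U,W,B)$ and $\hat Z(U,W,A)$, meets the distortions and satisfies
$$\begin{aligned}
R_0&\ge\max\{I(U;Y|A),\,I(U;Y|B)\},\\
R_X&\ge H(F|U,Z)+I(X;W|U,B)+(I(U;Y|Z)-R_0)^+,\\
R_Z&\ge H(G|U,X)+I(Z;W|U,A)+(I(U;Y|X)-R_0)^+.
\end{aligned} \tag{6}$$

**Theorem 3.** *Under (H), every tuple achievable with $K$ messages lies in $\mathcal R_K$. Every tuple in $\mathcal R_K$ is achievable with $K+2$ messages, and with $K$ messages if $F$ is constant. Hence $\mathcal R_K$ is the exact $K$-message region when $F$ is constant. For any $F$, the region with unrestricted interaction is the closure of $\bigcup_K\mathcal R_K$.*

With $F,G,C$ constant, case (i) and $K=2$, this is (1). The theorem also covers these cases, all outside [1]:

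- the direction of the chain varies with a common state $C$;
- $X$ is merely less noisy than $Z$ and is recovered losslessly, with any distortion measure in the other direction;
- $Y$ depends on $(X,Z)$ only through $(F,G)$, which includes lossless exchange of arbitrary sources.

**Scope.** I do not solve the case in which both the source and the distortion measures are arbitrary. That case includes non-degraded Heegard–Berger problems.

## 3. Coding tools

### 3.1 Random binning

We use the method of Yassaee, Aref and Gohari [13]. Suppose a terminal holds a component $O^n$ of an i.i.d. source. Let a finite-valued $U^n$ be obtained from $O^n$ through a memoryless channel.

1. A random bin index of $U^n$ at a rate below $H(U|O)$ is asymptotically uniform and independent of the whole source, in expected total variation [13, Theorem 1]. It can therefore be supplied as shared randomness, with the terminal drawing $U^n$ conditionally on it and on $O^n$.
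2. By the Slepian–Wolf theorem [14], a terminal with side information $O'^n$ recovers $U^n$ from independently chosen binnings of total rate above $H(U|O')$. It recovers a separately binned pair $(U^n,F^n)$ if the two rates exceed $H(U|F,O')$ and $H(F|U,O')$, and their sum exceeds $H(U,F|O')$.

So a receiver learns $U^n$ once the bin indices actually transmitted have total rate above
$$H(U|O')-H(U|O)=I(U;O|O').$$
Any terminal that knows $U^n$ may send them.

All sequences remain i.i.d. up to $o(1)$ in total variation, so finitely many such steps can be composed. The empirical distortions converge in probability. Some fixed value of all the randomness therefore gives a deterministic code. Under logarithmic loss, first mix a small uniform component into each reconstruction to make the loss bounded.

Both facts use only the law of large numbers for conditional log-probabilities of finite-valued variables, so $O$ and $O'$ may be real-valued. Gaussian auxiliary variables are replaced by fine finite quantizations. Every rate below is built from finitely many finite mutual informations, and these converge under refinement. The conditional-mean estimates converge in $L^2$. After they are clipped at a large constant, events of vanishing probability contribute vanishing distortion, by Cauchy–Schwarz.

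We suppress arbitrarily small slack in the rates.

### 3.2 A two-layer scheme

The next scheme combines the layering of [6] with decoding and re-binning, as in [4].

**Lemma 4.** *In the setting of Theorem 1 or 2, let $V-U-Y-S$, with $U,V$ finite-valued or jointly Gaussian with the source, respectively. Suppose $\alpha\le\mu(V)\le a$ and $\nu(U)\ge\beta$. Then the helper rate*
$$c(U)+\nu(U)+(\alpha-\nu(V))^+$$
*suffices. Each user sends one message, which depends only on $T$ and its own source. The statement therefore also holds with the users exchanged.*

*Proof.* The helper bins $V^n$ at rate
$$r_1=c(V)+\max\{\alpha,\nu(V)\}\ge I(V;Y|X).$$
It generates $U^n$ from $(Y^n,V^n)$ and bins it at rate
$$I(U;Y|X,V)=c(U)+\nu(U)-c(V)-\nu(V).$$
The total is the stated rate, and user X decodes both layers.

User X sends a further bin index of $V^n$ at rate $(I(V;Y|Z)-r_1)^+\le\mu(V)-\alpha$. User Z can then decode $V^n$.

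User X also sends a description $W_X$ of $X$ with $I(W_X;X|V,Z)=a-\mu(V)$. Under logarithmic loss, $W_X$ is $X$ with independent erasures. Under squared error, it is $X$ plus independent Gaussian noise, or a constant if the rate is zero. The resulting distortion is $H(X|Z)-a$ or $\operatorname{Var}(X|Z)e^{-2a}$, respectively, which is at most $D_X$. The total rate of user X is at most $a-\alpha\le R_X$.

User Z sends the analogous description of $Z$ at rate $(b-\nu(U))^+\le b-\beta\le R_Z$. User X decodes it with side information $(U,X)$ and meets $D_Z$. ∎

## 4. Basic converse inequalities

This section applies to Theorems 1 and 2. Both claimed regions are closed, as checked below. It therefore suffices to treat a code whose rates and distortions are at most the given numbers. Put
$$\bar c=\tfrac1nH(T|S^n),\qquad \bar\mu=\tfrac1nI(T;X^n|Z^n),\qquad \bar\nu=\tfrac1nI(T;Z^n|X^n).$$
Then $H(T|Z^n)=n(\bar c+\bar\mu)$ and $H(T|X^n)=n(\bar c+\bar\nu)$.

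Under logarithmic loss,
$$\sum_iH(X_i|T,\Pi,Z^n)\le nD_X. \tag{7}$$
Under squared error, $h(X^n|T,\Pi,Z^n)\le\frac n2\log(2\pi eD_X)$. In both cases $I(T,\Pi;X^n|Z^n)\ge na$.

Given $(T,Z^n)$, the messages of user X determine $\Pi$. Hence
$$nR_X\ge H(\Pi|T,Z^n)\ge I(\Pi;X^n|T,Z^n)\ge n(a-\bar\mu).$$
Together with the symmetric bound, this gives
$$\bar\mu\ge\alpha,\qquad \bar\nu\ge\beta,\qquad R_0\ge\bar c+\max\{\alpha,\beta\}. \tag{8}$$

Finally, for any random sequence $J^n$,
$$n(R_0+R_X)\ge H(T,\Pi|Z^n)\ge I(T,\Pi;J^n|Z^n)+H(T|J^n,Z^n). \tag{9}$$

We will take $J$ to be a noisy copy of $X$. Such auxiliary observations go back to Ozarow [15]; see also Gohari and Nair [16]. The key step here is the choice of noise level, which in Theorem 1 depends on the code.

## 5. Proof of Theorem 1

### Cardinalities and closedness

Replacing $U$ by $(U,V)$, we may assume that $V$ is a function of $U$. Apply Carathéodory's theorem to the values of $V$, preserving $p_Y$ and the five conditional entropies that determine $c(U),\mu(U),\nu(U),\mu(V),\nu(V)$. This leaves at most $|\mathcal Y|+5$ values.

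For each $v$, apply it again to the values of $U$, preserving $p(y|v)$ and the three entropies involving $U$. This leaves at most $|\mathcal Y|+3$ values for each $v$. The region is then closed by compactness.

### Converse

**Step 1: the variable $U$.** Let $Q$ be uniform on $\{1,\dots,n\}$ and independent of everything else. Identify $(X,Y,Z)$ with $(X_Q,Y_Q,Z_Q)$, and set
$$U=(Q,\,T,\,(S_j)_{j\ne Q}).$$
Then $U-Y-S$. Since $T$ is a function of $Y^n$,
$$n\bar c=nH(Y|S)-H(Y^n|T,S^n)\ge\sum_i\big[H(Y_i|S_i)-H(Y_i|T,S^n)\big]=n\,c(U).$$
Also $H(X^n|T,Z^n)\ge\sum_iH(X_i|T,Z^n,(X_j)_{j\ne i})$, so $\mu(U)\ge\bar\mu\ge\alpha$. Likewise $\nu(U)\ge\beta$.

Put $m=\bar c+\alpha+\beta-R_0$. By (8), $m\le\min\{\alpha,\beta\}$.

Let $\mathcal K$ be the set of pairs $(\mu(V),\nu(V))$, over finite-valued $V$ obtained from $U$ through a channel. It contains $(0,0)$ and is convex by time sharing. To prove the converse, it suffices to show that
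$$\mathcal K\cap\big([m,a]\times[m,b]\big)\ne\varnothing. \tag{10}$$
If $m\le0$, a constant $V$ works. Assume $m>0$. Then $\alpha,\beta>0$, so $R_X=a-\alpha$ and $R_Z=b-\beta$.

**Step 2: a family of inequalities.** Fix $\lambda\in[0,1]$. Let $E$ contain each index with probability $\lambda$, independently of the other indices and of everything else. Put $J_i=X_i$ for $i\in E$, and let $J_i$ be an erasure symbol otherwise. By (7),
$$\begin{aligned}
I(T,\Pi;J^n|Z^n)&=\lambda nH(X|Z)-H(X_E|T,\Pi,Z^n,E)\\
&\ge\lambda nH(X|Z)-\lambda\sum_iH(X_i|T,\Pi,Z^n)\ \ge\ \lambda na .
\end{aligned} \tag{11}$$

Write $L_i=(J_i,Z_i)$ and
$$V_\lambda=(Q,\,T,\,X_{<Q},\,L_{>Q}).$$
This variable is obtained from $U$ through a channel, and its joint law with the source is continuous in $\lambda$.

We use the telescoping form of Csiszár's sum identity. Since different letters are independent,
$$I(T;X_{\le i},L_{>i})-I(T;X_{<i},L_{\ge i})=I(T,X_{<i},L_{>i};X_i)-I(T,X_{<i},L_{>i};L_i).$$
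Summing over $i$ gives
$$\tfrac1n\big[H(T|L^n)-H(T|X^n)\big]=I(V_\lambda;X)-I(V_\lambda;L_Q)=(1-\lambda)\mu(V_\lambda)-\nu(V_\lambda). \tag{12}$$
The last equality follows from
$$I(V_\lambda;X)=I(V_\lambda;Z)+\mu(V_\lambda)-\nu(V_\lambda),\qquad I(V_\lambda;L_Q)=I(V_\lambda;Z)+\lambda\mu(V_\lambda).$$

Insert (11), (12) and $H(T|X^n)\ge n(\bar c+\beta)$ into (9). Since $R_0+R_X=\bar c+\beta+a-m$, we obtain
$$\nu(V_\lambda)\ \ge\ m+(1-\lambda)\big(\mu(V_\lambda)-a\big)\qquad\text{for all }\lambda\in[0,1]. \tag{13}$$

**Step 3: choosing $\lambda$.** We claim that $\mathcal K$ has a point with $\mu\le a$ and $\nu\ge m$.

- If $\mu(V_1)\le a$, then $V_1$ gives such a point, by (13).
- If $\mu(V_\lambda)=a$ for some $\lambda$, then that $V_\lambda$ gives one, again by (13).
- Otherwise, continuity forces $\mu(V_0)>a$. Multiply the point of $V_0$ by $\kappa=a/\mu(V_0)<1$. The result lies in $\mathcal K$ and has first coordinate $a$. By (13), its second coordinate is at least $a-\kappa(a-m)$, which is at least $m$ because $m\le a$.

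Scaling toward the origin, $\mathcal K$ contains a point $(p,m)$ with $p\le a$. Nothing above used the order of speaking, and $U$ is symmetric in the users. So $\mathcal K$ also contains a point $(m,p')$ with $p'\le b$.

**Step 4: one variable for both users.** The point $(\mu(U),\nu(U))\in\mathcal K$ has both coordinates at least $m$. Scale it until its smaller coordinate equals $m$.

Suppose the result is $(q,m)$ with $q\ge m$. If $q\le a$, this point proves (10). If $q>a$, the segment from $(q,m)$ to $(p,m)$ contains $(a,m)$, which proves (10). If the result is $(m,q)$, argue in the same way with $(m,p')$.

### Achievability

Let $U,V$ satisfy the conditions, with $V$ a function of $U$. Now let $m$ denote the minimum in (3).

Define a path $U_s$, $0\le s\le2$. For $s\le1$, reveal $V$ with probability $s$. For $s\ge1$, reveal $V$, and also reveal $U$ with probability $s-1$. Earlier variables on the path can be generated from later ones by further erasure. Along the path, $c,\mu,\nu$ are continuous and nondecreasing.

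Let $s^*$ be the least $s$ with $\mu(U_s)\ge\alpha$ and $\nu(U_s)\ge\beta$. One of these is an equality at $s^*$. By symmetry, assume $\nu(U_{s^*})=\beta$.

If $s^*\le1$, put $s'=s^*$. Otherwise let $s'$ be the least $s\ge1$ with $\mu(U_s)\ge\alpha$. In both cases $s'\le s^*$, and
$$\alpha\le\mu(U_{s'})\le\max\{\alpha,\mu(V)\}\le a,\qquad \nu(U_{s'})\ge\min\{\beta,\nu(V)\}\ge m .$$
Lemma 4, applied to $U_{s'}-U_{s^*}-Y-S$, achieves the helper rate
$$c(U_{s^*})+\beta+(\alpha-\nu(U_{s'}))^+\ \le\ c(U)+\alpha+\beta-m. \qquad ∎$$

## 6. Proof of Theorem 2

Write $v=\operatorname{Var}(Y|S)$. Then $\operatorname{Var}(Y|Z)=v(1+\xi)$ and $\operatorname{Var}(Y|X)=v(1+\zeta)$. The claimed region is closed within $D_X,D_Z>0$, because $t$ is lower semicontinuous and the right side of (4) diverges as $t\uparrow1$.

### Converse

We first bound $\bar c$, following Oohama [11]. Write $X=\gamma Y+\delta Z+N$, with $N$ independent of $(Y,Z)$. Then $\gamma^2\operatorname{Var}(Y|Z)=\xi\operatorname{Var}N$, and $N^n$ is independent of $(Y^n,Z^n,T)$. The conditional entropy power inequality [14] gives
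$$e^{\frac2nh(X^n|T,Z^n)}\ge\gamma^2e^{\frac2nh(Y^n|T,Z^n)}+2\pi e\operatorname{Var}N .$$
After division by $2\pi e\operatorname{Var}N$, this reads
$$(1+\xi)e^{-2\bar\mu}\ge\xi e^{-2\bar c-2\bar\mu}+1 .$$
Thus $e^{2\bar\mu}\le1+\xi(1-e^{-2\bar c})$. Symmetrically, $e^{2\bar\nu}\le1+\zeta(1-e^{-2\bar c})$. By (8),
$$t\le1-e^{-2\bar c}<1,\qquad\text{so}\qquad \bar c\ge\tfrac12\log\frac1{1-t}. \tag{14}$$

If $\theta\ge\min\{\alpha,\beta\}$, then (8) and (14) prove (4). Otherwise $0\le\theta<\alpha\le a$. This implies $\zeta<\xi$, $R_X=a-\alpha$ and $D_X=\sigma^2e^{-2a}$, where $\sigma^2=\operatorname{Var}(X|Z)$.

Let $J$ be $X$ plus independent Gaussian noise of variance
$$\tau=\frac{\sigma^2\zeta}{\xi-\zeta}.$$
Then $\operatorname{Var}(X|J,Z)=\sigma^2\zeta/\xi$. Regressing $Y$ on $(X,Z)$ gives
$$\operatorname{Var}(Y|J,Z)=v\Big(1+\xi\,\frac{\operatorname{Var}(X|J,Z)}{\sigma^2}\Big)=v(1+\zeta)=\operatorname{Var}(Y|X).$$
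So $(Y,\mathbb E[Y|J,Z])$ and $(Y,\mathbb E[Y|X])$ have the same law. These conditional means are sufficient statistics for $Y$, and $T$ is a function of $Y^n$. Therefore
$$H(T|J^n,Z^n)=H(T|X^n)\ge n(\bar c+\beta).$$

The reconstruction $\hat X^n$ estimates $J^n$ with mean squared error at most $D_X+\tau$. Hence
$$\tfrac1nI(T,\Pi;J^n|Z^n)\ge\tfrac12\log\frac{\sigma^2+\tau}{D_X+\tau}=\tfrac12\log\frac{\xi}{(\xi-\zeta)e^{-2a}+\zeta}=a-\theta .$$
Now (9) gives $R_0\ge\bar c+\alpha+\beta-\theta$. With (14), this is (4).

### Achievability

For $0<s<1$, let $U_s$ be $Y$ plus independent Gaussian noise of variance $v(1-s)/s$. Let $U_0$ be constant. Then
$$c(U_s)=\tfrac12\log\frac1{1-s},\qquad \mu(U_s)=\tfrac12\log(1+\xi s),\qquad \nu(U_s)=\tfrac12\log(1+\zeta s).$$

If $t=(e^{2\alpha}-1)/\xi$, take $U=V=U_t$. Then $\beta\le\nu(U)\le\mu(U)=\alpha$. Lemma 4 achieves $c(U_t)+\alpha$, which is at most the right side of (4).

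Otherwise $\nu(U_t)=\beta$. Take $U=U_t$ and $V=U_s$ with $s=\min\{t,(e^{2a}-1)/\xi\}$, generating $V$ from $U$ by adding noise. Then $\alpha\le\mu(V)\le a$ and $\nu(V)=\min\{\beta,\theta\}$. Lemma 4 achieves
$$c(U_t)+\beta+(\alpha-\min\{\beta,\theta\})^+,$$
which is the right side of (4). ∎

## 7. Proof of Theorem 3

Since $U-Y-S$, we have
$$H(G|U,X)+I(U;Y|X)=H(G|X)+I(U;Y|A), \tag{15}$$
and likewise with the users exchanged.

Carathéodory's theorem gives $|\mathcal U|\le|\mathcal Y|+8$. For this, preserve $p_Y$, both distortions, and the six quantities in (6) other than $I(U;Y|X)$ and $I(U;Y|Z)$, which (15) then determines.

It also gives $|\mathcal W_k|\le|\mathcal X||\mathcal Z|+4$, successively in $k$. For each $(u,w^{k-1})$, preserve the conditional law of the speaker's input, both distortions, and the contributions to $H(X|U,W,B)$ and $H(Z|U,W,A)$. Thus $\mathcal R_K$ is closed.

### Achievability

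The helper generates $U^n$ and sends a bin index at rate $R_0$. User X bins $F^n$ at rate $r_F=R_X-I(X;W|U,B)$. By Section 3.1, user Z recovers $(U^n,F^n)$ provided
$$R_0\ge I(U;Y|B),\qquad r_F\ge H(F|U,Z),\qquad R_0+r_F\ge I(U;Y|Z)+H(F|U,Z).$$
These inequalities follow from (6). Symmetrically, user Z bins $G^n$, and user X recovers $(U^n,G^n)$.

The users now generate and send $W_1^n,\dots,W_K^n$ in turn. By (5) and the chain rule, the rates for these steps sum to $I(X;W|U,B)$ for user X and $I(Z;W|U,A)$ for user Z.

The bin index of $G^n$ travels with that of $W_1^n$. The only extra messages are an empty first message and the bin index of $F^n$. Neither is needed if $F$ is constant.

### Converse

By Fano's inequality, $H(G^n|T,\Pi,X^n)\le n\eta$, where $\eta\to0$ with the symbol error rate. Hence
$$\begin{aligned}
nR_0&\ge H(T|A^n),\\
n(R_Z+\eta)&\ge H(\Pi,G^n|T,X^n)=H(G^n|T,X^n)+H(\Pi|T,A^n),\\
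n(R_0+R_Z+\eta)&\ge H(T,\Pi,G^n|X^n)=nH(G|X)+H(T|A^n)+H(\Pi|T,A^n).
\end{aligned} \tag{16}$$

Conditioning on $C^n$ changes none of these entropies. Fix a value of $C^n$, under which the letters are still independent. Relabel the letters so that their types occur in the order (i), (ii), (iii), (iv). In this order, define the past–future auxiliary variable used in [1, 2]:
$$U_i=(T,\,A_{<i},\,B_{>i}).$$
Then $U_i-Y_i-S_i$. The construction is unchanged if we exchange the users and reverse the order. So each statement below has a valid mirror image.

**(a) Given $U_i$, the chain $A_{>i}-A_i-B_i-B_{<i}$ holds.**

Suppose $i$ has type (i) or (ii). Then $Y_j-A_j-B_j$ for all $j\le i$. Each such $B_j$ is therefore produced from $A_j$ with its own noise, independent of $(Y^n,A^n,B_{>i})$. Consequently
$$p(A_{>i},B_i,B_{<i}\mid U_i,A_i)=p(A_{>i}|U_i,A_i)\,p(B_i|A_i)\,p(B_{<i}|A_{<i}).$$
Since $A_{<i}$ is part of $U_i$, this proves the claim. Types (iii) and (iv) are the mirror image.

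**(b) $H(T|A^n)\ge\sum_iI(U_i;Y_i|A_i)$.**

We have
$$H(T|A^n)=I(T;Y^n|A^n)=\sum_i\big[H(Y_i|A_i)-H(Y_i|T,A^n,Y_{>i})\big].$$
Given $(A_{>i},Y_{>i})$, the variable $B_{>i}$ is independent of $(Y^n,A^n)$. Adding it to the last conditioning changes nothing. That entropy is therefore at most $H(Y_i|U_i,A_i)$.

**(c) $H(\Pi|T,A^n)\ge\sum_iI(\Pi;Z_i|U_i,A_i)$.**

By the chain rule and then (a),
$$I(\Pi;B^n|T,A^n)=\sum_iI(\Pi;B_i|U_i,A_i,A_{>i})=\sum_iI(\Pi,A_{>i};B_i|U_i,A_i).$$
Dropping $A_{>i}$ proves the claim.

**(d) $H(G^n|T,X^n)\ge\sum_iH(G_i|U_i,X_i)$.**

The $i$th chain-rule term on the left is $H(G_i|X_i,T,A_{<i},X_{>i})$. If $i$ has type (i), both this term and $H(G_i|U_i,X_i)$ equal $H(G_i|X_i)$.

Otherwise every $j>i$ has type (ii), (iii) or (iv). In each case $B_j$ is less noisy than $X_j$, by assumption or by data processing. Replace $X_j$ by $B_j$ in the conditioning, one $j>i$ at a time. If $\Omega$ denotes the other conditioning variables, then $(G_i,\Omega)-Y_j-S_j$. Applying the less noisy property for each value of $\Omega$ gives
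$$I(G_i;B_j|\Omega)\ge I(G_i;X_j|\Omega).$$
So no replacement increases the entropy, and the final value is $H(G_i|U_i,X_i)$.

**The single-letter variables.** Average over $C^n$, take $Q$ uniform and independent, and put $U=(Q,C^n,U_Q)$. Since $C$ is a function of $Y$, the channel from $Y_Q$ to $S_Q$ given $U$ is the original one. Thus $U-Y_Q-S_Q$. Since $A$ determines $C$, we also have $H(Y_Q|A_Q,Q,C^n)=H(Y|A)$.

Substitute (b)–(d) into (16), use (15), and add the mirror inequalities. This gives (6) with $W=\Pi$, up to $\eta$. It remains to obtain the form (5).

By (a), given $(U,A_Q,B_Q)$, the variables $A_{>Q}$ and $B_{<Q}$ are independent. Their laws depend only on $(U,A_Q)$ and $(U,B_Q)$, respectively. Moreover, $(U,A_Q,A_{>Q})$ determines $(T,X^n)$, and $(U,B_Q,B_{<Q})$ determines $(T,Z^n)$.

Two parties holding $(U,A_Q)$ and $(U,B_Q)$ can therefore sample their missing variables with private coins and run the code. This reproduces the conditional law of the transcript and the reconstructions given $(U,X_Q,Z_Q)$.

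For fixed $U$, the indicator of any partial transcript is a product of two factors, each depending on one party's input and coins. This has two consequences.

- The kernel of $\Pi$ given $(U,X_Q,Z_Q)$ has the product form in (5).
- Given $(U,\Pi,B_Q)$, the reconstruction $\hat X_Q$ is independent of $A_Q$. It can thus be replaced by the best function of $(U,\Pi,B_Q)$ without increasing the distortion. The symmetric statement holds for $\hat Z_Q$.

Finally, as in [1], generate $W$ from $(U,X_Q,Z_Q)$ by this kernel, conditionally independently of $Y_Q$. No term in (6), and neither distortion, involves both $W$ and $Y$. All of them are therefore preserved, and the joint law now has the form (5). Closedness of $\mathcal R_K$ completes the proof. ∎
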